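\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\title{A Short Proof of the Permutation Complexity Formula\\ for the Thue-Morse Word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lexicographic order on the shifts of the Thue-Morse word is an infinite permutation, whose subpermutations of each length were counted by Widmer. We give a short, self-contained proof of his formula. For $2^a<n\le 2^{a+1}$, we show that two subpermutations of length $n$ are equal exactly when their starting positions are congruent modulo $2^a$ and the same $n-1$ letters begin at those positions. The formula then follows by a direct count, with no recurrence and no table of initial cases.

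\vspace{2ex}
\noindent\textbf{Keywords:} Thue-Morse word, lexicographic order, subpermutation, permutation complexity
\end{abstract}

\section{Introduction}

The shifts of an aperiodic word are pairwise distinct, so sorting them lexicographically puts a linear order on the positions of the word. This order is an infinite permutation in the sense of Fon-Der-Flaass and Frid \cite{FF}. The number of patterns it induces on $n$ consecutive positions is the permutation complexity of the word. Makarov began the study of these patterns in \cite{Mak06} and counted them for Sturmian words in \cite{MakSt}.

Our subject is the Thue-Morse word
$$T=T_0T_1T_2\cdots=0110\,1001\,1001\,0110\cdots,$$
the fixed point beginning with $0$ of the morphism $\mu:0\mapsto 01,\ 1\mapsto 10$. Confirming a conjecture of Makarov, Widmer \cite[Theorem 6.2]{Wid} proved that its permutation complexity is
$$\tau_T(n)=2(2^{a+1}+b-2),\qquad\text{where } n=2^a+b \text{ and } 0<b\le 2^a.$$
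His theorem is stated for $n\ge 6$. The proof given here covers every $n\ge 2$ at once.

The obstacle is that two occurrences of one factor may carry different subpermutations. Widmer describes the ``complementary pairs'' that arise in this way, follows them through four maps induced by $\mu$, and obtains a recurrence for $\tau_T$ with exceptional terms near the powers of $2$. Valyuzhenich \cite{Val11,Val14} gave a second proof, as part of a result on a class of uniform morphisms. He singles out ``bad'', ``narrow'' and ``wide'' factors by their chains of ancestors, counts them by recurrences, and then corrects for subpermutations shared by the two extensions of a special factor. The problem is also within reach of the general method of Charlier, Rampersad and Shallit \cite{CRS}, which turns first-order definitions into automata and is in practice carried out by computer.

Like Widmer and Valyuzhenich, we argue by undoing $\mu$, and the elementary comparison rules we start from are known. The difference is that we record the starting position modulo $2^a$ along with the first $n-1$ letters. This pair turns out to be a complete invariant of the subpermutation (Theorem~\ref{thm:equal}), a statement we have not found in earlier work. With it there are no exceptional factors to track and no overcount to correct.

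After fixing notation, we prove the comparison rules in Section~\ref{sec:rules}. Section~\ref{sec:equal} decides when two subpermutations are equal, and Section~\ref{sec:count} counts them. The only fact we assume is that $T$ is aperiodic \cite{Thue}, which is needed for $\tau_T$ to be defined.

\subsection{Words}

Positions are numbered from $0$. We write $T[i]=T_iT_{i+1}\cdots$ for a \emph{shift} of $T$ and $T[i,j]=T_i\cdots T_j$ for a \emph{factor}. A bar exchanges the letters $0$ and $1$. Since $\mu(T)=T$, we have $T[2s]=\mu(T[s])$. In particular,
\begin{equation}\label{eq:T}
T_{2s}=T_s \quad\text{for all } s,\qquad\text{and}\qquad T_{t+1}=\overline{T_t}\quad\text{for all even } t.
\end{equation}

\subsection{Permutations on words}

Shifts are compared lexicographically, with $0<1$. The \emph{subpermutation} $\pi_T[i,i+m]$ is the permutation of $\{1,\dots,m+1\}$ whose entries are in the same relative order as $T[i],T[i+1],\dots,T[i+m]$. Its \emph{length} is $m+1$, and its \emph{form} is the word $T[i,i+m-1]$, which has length $m$. The \emph{permutation complexity} $\tau_T(n)$ is the number of different subpermutations of length $n$.

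\section{The Thue-Morse Permutation}
\label{sec:rules}

We use four rules for comparing shifts. The first two hold in every aperiodic binary word and go back to Makarov \cite{Mak06}. The last two are essentially Lemmas 3.1 and 3.2 of \cite{Wid}; see also \cite[Lemmas 1--3]{Val11}. Rules of this kind also underlie the descriptions of the Thue-Morse permutation by real numbers \cite{MakTM,AFP} and by an automaton \cite{FZ}.

\begin{lemma}\label{lem:rules}
Let $s\ne t$.
\begin{itemize}
\item[\rm(R1)] If $T_s\ne T_t$, then $T[s]<T[t]\iff T_s=0$. If $T_s=T_t$, then $T[s]<T[t]\iff T[s+1]<T[t+1]$.
\item[\rm(R2)] $T[s]<T[s+1]\iff T_s=0$.
\item[\rm(R3)] $T[2s]<T[2t]\iff T[s]<T[t]$.
\item[\rm(R4)] If $s$ is odd and $t$ is even, then $T[s]<T[t]\iff T_s=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Rule (R1) is the definition of the order. For (R2), put $c=T_s$. For some $k\ge1$ the word $T[s]$ begins with $c^k\bar c$ and $T[s+1]$ begins with $c^{k-1}\bar c$, so at the first difference $T[s]$ has the letter $c$. Rule (R3) holds because $\mu(0)<\mu(1)$ and these two words have the same length.

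For (R4), use induction on the length of the longest common prefix of $T[s]$ and $T[t]$. If $T_s\ne T_t$, apply (R1). Otherwise $t+1$ is odd, $s+1$ is even, and $T_{t+1}=\overline{T_s}$ by \eqref{eq:T}. The shifts at $t+1$ and $s+1$ have a shorter common prefix, so
$$T[s]<T[t]\iff T[t+1]>T[s+1]\iff T_{t+1}=1\iff T_s=0.\qedhere$$
\end{proof}

By (R2), equal subpermutations have equal forms. Rules (R2) and (R3) together with \eqref{eq:T} also give
\begin{equation}\label{eq:two}
T[t]<T[t+2]\iff T_t=0\qquad\text{for all even } t.
\end{equation}

\section{Equal Subpermutations}
\label{sec:equal}

We first show that two shifts less than $2^{a+1}$ apart can be compared once we know the letters between them and their positions modulo $2^a$.

\begin{proposition}\label{prop:suff}
Let $0<d<2^{a+1}$. If $i\equiv j\pmod{2^a}$ and $T[i,i+d-1]=T[j,j+d-1]$, then
$$T[i]<T[i+d]\iff T[j]<T[j+d].$$
\end{proposition}

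\begin{proof}
We use induction on $a$. If $a=0$, then $d=1$ and (R2) applies. Let $a\ge1$, so that $i$ and $j$ have the same parity. We know that $T_i=T_j$, and \eqref{eq:T} shows that
\begin{equation}\label{eq:last}
T_{i+d}=\overline{T_{i+d-1}}=\overline{T_{j+d-1}}=T_{j+d}\qquad\text{if } i+d \text{ is odd}.
\end{equation}

\textbf{Case 1: $d$ is odd.} Exactly one of the positions $i$ and $i+d$ is odd, and by (R4) the letter there decides the comparison. The corresponding position $j$ or $j+d$ is also odd and carries the same letter.

\textbf{Case 2: $d$ and $i$ are even.} Reading the letters in even positions shows that the factors of length $d/2$ at $i/2$ and $j/2$ are equal. Apply the induction hypothesis to $i/2$, $j/2$ and $d/2$, and then (R3).

\textbf{Case 3: $d$ is even and $i$ is odd.} Here $T[i,i+d]=T[j,j+d]$ by \eqref{eq:last}. If $T_i\ne T_{i+d}$, these two letters decide both comparisons. Otherwise (R1) lets us replace $i,j$ by $i+1,j+1$, and we are in Case 2.
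\end{proof}

In the other direction, a subpermutation of length $2^a+1$ determines its position modulo $2^a$.

\begin{proposition}\label{prop:nec}
If $\pi_T[i,i+2^a]=\pi_T[j,j+2^a]$, then $i\equiv j\pmod{2^a}$.
\end{proposition}

\begin{proof}
We use induction on $a$, the case $a=0$ being trivial. Let $N=2^a\ge2$. By (R2), the forms $T[i,i+N-1]$ and $T[j,j+N-1]$ are equal.

Suppose that $i$ and $j$ have different parities, say $i$ is even and $j$ is odd, and put $c=T_i$. Then $T_jT_{j+1}=T_iT_{i+1}=c\bar c$, and $T_{j+2}=c$ because $j+1$ is even. By (R1) and \eqref{eq:two},
$$T[j]<T[j+2]\iff T[j+1]<T[j+3]\iff c=1.$$
But \eqref{eq:two} also gives $T[i]<T[i+2]\iff c=0$, a contradiction. So $i$ and $j$ have the same parity.

If both are odd, then $T_{i-1}=\overline{T_i}=\overline{T_j}=T_{j-1}$, so $T[i-1,i+N-1]=T[j-1,j+N-1]$. By (R1), the word $T[i-1,i+N-1]$ and the subpermutation $\pi_T[i,i+N]$ together determine $\pi_T[i-1,i+N-1]$, and likewise for $j$. Hence the hypothesis still holds with $i-1,j-1$ in place of $i,j$.

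We may therefore assume that $i$ and $j$ are even. Keeping only the even positions and using (R3), we get
$$\pi_T[i/2,\,i/2+N/2]=\pi_T[j/2,\,j/2+N/2].$$
By induction $i/2\equiv j/2\pmod{N/2}$, that is, $i\equiv j\pmod N$.
\end{proof}

\begin{theorem}\label{thm:equal}
Let $2^a\le m<2^{a+1}$. Then $\pi_T[i,i+m]=\pi_T[j,j+m]$ if and only if
$$i\equiv j\pmod{2^a}\qquad\text{and}\qquad T[i,i+m-1]=T[j,j+m-1].$$
\end{theorem}

\begin{proof}
If the subpermutations are equal, the forms agree by (R2), and the congruence follows from Proposition~\ref{prop:nec} because $m\ge2^a$. Conversely, assume the two conditions and let $0\le x<y\le m$. Proposition~\ref{prop:suff}, applied at the positions $i+x$ and $j+x$ with $d=y-x<2^{a+1}$, shows that $T[i+x]<T[i+y]$ if and only if $T[j+x]<T[j+y]$.
\end{proof}

\section{Permutation Complexity of $T$}
\label{sec:count}

It remains to count the forms that occur in each residue class. We do this by cutting $T$ into blocks, a familiar device in the enumeration of its factors (for which see \cite{Brl,dLV}).

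\begin{theorem}[Widmer]\label{thm:main}
Let $n\ge2$, and write $n=2^a+b$ with $0<b\le2^a$. Then
$$\tau_T(n)=2(2^{a+1}+b-2).$$
\end{theorem}

\begin{proof}
Put $N=2^a$ and $m=n-1$, so that $N\le m<2N$. By Theorem~\ref{thm:equal},
$$\tau_T(n)=\sum_{r=0}^{N-1}|F_r|,\qquad\text{where}\quad F_r=\{\,T[Nq+r,\,Nq+r+m-1] : q\ge0\,\}.$$
Cut $T=\mu^a(T_0)\mu^a(T_1)\cdots$ into blocks of length $N$. The factor of length $m$ at position $Nq+r$ meets $k_r$ consecutive blocks, beginning with $\mu^a(T_q)$. The number $k_r$ does not depend on $q$, and $k_r\le3$ because $r+m<3N$. The blocks $\mu^a(0)$ and $\mu^a(1)$ are complements, so they differ in every position. Thus, for fixed $r$, this factor and the word $T[q,q+k_r-1]$ determine each other, and $|F_r|$ is the number of factors of $T$ of length $k_r$.

By \eqref{eq:T}, neither $000$ nor $111$ occurs in $T$, while every other binary word of length at most $3$ occurs in the prefix $01101001$. So $T$ has $2$, $4$ and $6$ factors of lengths $1$, $2$ and $3$, which gives $|F_r|=2k_r$.

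Finally, $k_r-1$ is the number of block boundaries inside the factor. Each of the $m-1$ gaps between its consecutive letters is a block boundary for exactly one value of $r$. Hence $\sum_r k_r=N+m-1$, and
$$\tau_T(n)=2(N+m-1)=2(2^{a+1}+b-2).\qedhere$$
\end{proof}

\begin{example}
For $n=5$ we have $N=m=4$ and
\begin{align*}
F_0&=\{0110,\ 1001\}, & F_1&=\{0010,\ 0011,\ 1100,\ 1101\},\\
F_2&=\{0101,\ 0110,\ 1001,\ 1010\}, & F_3&=\{0011,\ 0100,\ 1011,\ 1100\},
\end{align*}
so $\tau_T(5)=14$. The four words that appear twice are the forms of Widmer's complementary pairs of length $5$. For instance, $0011$ is the form of both $\pi_T[5,9]=[2\,3\,5\,4\,1]$ and $\pi_T[23,27]=[1\,3\,5\,4\,2]$, whose starting positions are $1$ and $3$ modulo $4$.
\end{example}

\section{Conclusion}

Theorem~\ref{thm:equal} lists the subpermutations of each length as well as counting them. It also explains the shape of the formula. While the modulus $2^a$ stays fixed, increasing $n$ by one adds one gap between letters, and so adds $2$ to $\tau_T(n)$. The larger jumps occur when the modulus doubles. It would be interesting to know which other fixed points of uniform morphisms, for instance among those treated in \cite{Val14}, have their subpermutations classified by a form and a residue.

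\end{document}
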